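\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The realization problem for the homology of cyclic branched covers of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first homology of the $n$-fold cyclic cover of $S^3$ branched along a knot is a module over $\Z[t]/(t^n-1)$, and its torsion carries a linking form. I characterize, for every $n$, the modules that arise in this way. A finite module with an invariant nonsingular symmetric form arises if and only if $t-1$ acts bijectively and the Fitting ideal is principal. For modules of positive rank the answer consists of a local self-duality condition and one obstruction in the Picard group of the group ring. The case of prime degree is due to J. Davis.
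\end{abstract}

\setcounter{section}{-1}

\section{Introduction and statement of results}

The problem treated here comes from topology, and its solution belongs to commutative algebra and the arithmetic of hermitian forms. I begin with the topology.

Let $K\subset S^3$ be a knot and $\Sigma_n(K)$ the $n$-fold cyclic cover of $S^3$ branched along $K$. A generator $t$ of the covering group makes $H_1(\Sigma_n(K))$ a module over $\Gamma=\Z[t]/(t^n-1)$. I will say that a $\Gamma$-module \emph{occurs} if it is isomorphic to one of these. The realization problem asks which modules occur, and with which linking forms.

These groups are among the oldest knot invariants: Alexander and Briggs [A-B] used them to distinguish knots in the tables. Fox [Fox] expressed their order through the Alexander polynomial, and Plans [Pl] found that they are direct doubles when $n$ is odd. For the classical theory see Gordon's survey [Gor]. For the infinite cyclic cover the realization problem was solved by Levine [Lev2]. His theorem does not tell one how to recognize the reduction of an Alexander module modulo $t^n-1$. For prime $n$ that was accomplished by Davis [Dav]. To my knowledge no characterization has been given for general $n$.

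For prime $n$ one deals with finite modules of order prime to $n$ over a Dedekind ring, the ring of cyclotomic integers. For composite $n$ several cyclotomic rings are glued together. If $n$ is not a prime power, the homology may moreover be infinite, and it may have torsion at the primes dividing $n$, where $\Gamma$ is singular. The finite case nevertheless has a short answer (theorem 2.4):

\begin{quote}\itshape
A finite $\Gamma$-module $N$ with a $t$-invariant nonsingular symmetric form $N\times N\to\Q/\Z$ is the homology of some $\Sigma_n(K)$, with its linking form, if and only if $t-1$ is bijective on $N$ and the Fitting ideal of $N$ is principal.
\end{quote}

Theorem 2.3 gives the characterization for arbitrary finitely generated modules. In positive rank it is less explicit, because its global condition involves a choice at the primes dividing $n$.

The plan is as follows. By the surgery description of knots ([Lev1], [Rol]), one has to present $N$ by a hermitian matrix of a particular kind. Section 1 shows that hermitian presentations of the completions of $N$ can be glued as soon as their discriminants can. The method, a comparison of local and rational forms followed by strong approximation, is familiar from Wall's classification of hermitian forms [Wall]. Section 2 decides when the local presentations exist. Here I use the Krull--Schmidt method of [Q-S-S], and the device of making a minimal resolution self-dual by averaging, known from the theory of Gorenstein algebras ([Cat], [Gra], [B\"o]). The role of $1/2$ in the averaging is taken by $(1-t)^{-1}$, as is customary in knot theory. Section 3 makes the conditions explicit for odd degrees and for prime powers.

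Throughout, $n\ge2$, $\Lambda=\Z[t,t^{-1}]$, and $\zeta_d$ is a primitive $d$th root of unity. A bar denotes the involution $t\mapsto t^{-1}$, and $B^*$ is the conjugate transpose of a matrix $B$. The subscripts $p$ and $\Q$ mean tensor product with $\Z_p$ and $\Q$, so that $\Gamma_\Q=\prod_{d\mid n}\Q(\zeta_d)$. The coefficient of $1$ in an element $a$ of the group ring is written $\varepsilon(a)$, and $\Fitt$ is the zeroth Fitting ideal. All modules are finitely generated.

\section{How local presentations are glued}

\begin{definition}
Let $S$ be a commutative ring with involution. A \emph{hermitian presentation} $(B,\pi)$ of an $S$-module $M$ is an exact sequence
\[
S^m\xrightarrow{\ B\ }S^m\xrightarrow{\ \pi\ }M\longrightarrow0,\qquad B=B^*.
\]
It can be changed by a \emph{congruence} $g\cdot(B,\pi)=(gBg^*,\pi g^{-1})$ with $g\in\GL_m(S)$, or by a \emph{stabilization} $(B\oplus u,\pi\oplus0)$ with $u=\bar u\in S^\times$.
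\end{definition}

Let $N$ be a $\Gamma$-module. A hermitian presentation of $N$, or of $N_p$, has two invariants.

The first is its \emph{linking form} on the torsion subgroup. If $\pi x$ and $\pi y$ have finite order, write $x=Bx'$ with $x'\in S_\Q^m$ and put
\[
\lambda(\pi x,\pi y)=\varepsilon(y^*x')\quad\text{in }\Q/\Z,\text{ resp. }\Q_p/\Z_p .
\]
Congruence and stabilization do not change it.

The second is its \emph{discriminant}. Write $N_\Q=\bigoplus_{d\mid n}V_d$, and fix once and for all a basis $v_{d,1},\dots,v_{d,r_d}$ of each $V_d$ over $\Q(\zeta_d)$. After stabilizing by $1$'s we may assume $m>r_d$ for all $d$. Some $g\in\SL_m(S_\Q)$ then brings the $d$th component of the rationalized presentation to the form
\begin{equation}
\bigl(B'_d\oplus0,\ \pi_{0,d}\bigr),\qquad \pi_{0,d}=(0,\dots,0,v_{d,1},\dots,v_{d,r_d}),
\end{equation}
with $B'_d$ invertible of size $m-r_d$. The discriminant is $(\det B'_d)_d\in S_\Q^\times$. Two choices of $g$ differ by a block triangular matrix whose diagonal blocks are a matrix of determinant $1$ and the identity, so the discriminant is well defined. It is fixed by the involution, and stabilization multiplies it by $u$. For finite $N$ it equals $\det B$.

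\begin{theorem}
Let $N$ be a $\Gamma$-module on which $t-1$ is bijective. For every prime $p$ let a hermitian presentation of $N_p$ be given, with linking form $\lambda_p$ and discriminant $\delta_p$. Suppose that
\begin{itemize}
\item[$(\diamond)$] there is $\delta\in\Gamma_\Q^\times$ with $\delta\Gamma_p=\delta_p\Gamma_p$ for all $p$.
\end{itemize}
Then there are a knot $K$ and an isomorphism $H_1(\Sigma_n(K))\cong N$ of $\Gamma$-modules taking the linking form to $\bigoplus_p\lambda_p$.

Conversely, if $N$ occurs, then $t-1$ is bijective on $N$, and $N$ has a hermitian presentation over $\Gamma$. The completions of this presentation satisfy $(\diamond)$.
\end{theorem}

\begin{remark}
Call $p$ \emph{good} if $p\nmid n$, $N_p$ is torsion-free, and for every $d$ the $v_{d,i}$ form a basis of the $d$th component of $N_p$ over $\Z_p\otimes\Z[\zeta_d]$. Almost all primes are good. At a good prime the normal form (1) can be reached over $\Gamma_p$, so $\delta_p\in\Gamma_p^\times$. Hence the $\delta_p\Gamma_p$ are the completions of an invertible fractional ideal $\mathfrak d$ of $\Gamma$. Condition $(\diamond)$ says that the class of $\mathfrak d$ in the finite group $\Pic\Gamma$ is trivial.
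\end{remark}

\begin{proof}
I first recall the topology ([Lev1], [Rol]). Let $U$ be the unknot. Let $L=L_1\cup\dots\cup L_m\subset S^3\setminus U$ be a link which is trivial as a link in $S^3$, and whose components have framing $\pm1$ and linking number $0$ with $U$. Surgery on $L$ turns $(S^3,U)$ into a pair $(S^3,K)$, and every knot $K$ is obtained in this way. Lift the $L_i$, with their framings, to the infinite cyclic cover of $S^3\setminus U$, and put
\[
\widetilde B_{ij}=\sum_k\operatorname{lk}(\widetilde L_j,t^k\widetilde L_i)\,t^k .
\]
The fact I need is:

\begin{quote}\itshape
The matrices $\widetilde B$ so obtained are exactly the hermitian matrices over $\Lambda$ for which $\widetilde B(1)$ is diagonal with entries $\pm1$.
\end{quote}

(To realize such a matrix, insert two clasps of opposite sign between $L_i$ and $L_j$, one of them led once more around $U$ than the other. This leaves $L$ trivial in $S^3$, and it adds $\pm t^k(1-t)$ to the entry $(i,j)$ and the conjugate to the entry $(j,i)$.)

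The manifold $\Sigma_n(K)$ results from $\Sigma_n(U)=S^3$ by surgery on the $nm$ lifts of the $L_i$. Their linking matrix is $\widetilde B$ modulo $t^n-1$. This matrix is therefore a hermitian presentation of $H_1(\Sigma_n(K))$, and it gives the linking form. The sign convention for that form is immaterial, since $K$ can be replaced by its mirror image. As $\widetilde B(1)$ is invertible, $t-1$ is surjective on the homology, hence bijective. This proves the converse statement.

For the direct statement, recall that $\Gamma_p$ is a product of complete local rings. Write
\[
\Gamma_p=\Gamma_p'\times\Gamma_p'',
\]
where $\Gamma'_p$ is the local factor whose maximal ideal contains $t-1$. By Nakayama's lemma the $\Gamma_p'$-component of $N_p$ is zero. In $\Gamma''_p$ we have
\begin{equation}
\theta+\bar\theta=1\qquad\text{for }\theta=(1-t)^{-1}.
\end{equation}

\emph{Step 1: normalizing $\delta$.} Since $\bar\delta_p=\delta_p$ for all $p$, the element $u=\bar\delta/\delta$ is a unit of $\Gamma$, and $u\bar u=1$. Now $\varepsilon(u\bar u)$ is the sum of the squares of the coefficients of $u$, so $u=\pm t^i$. Evaluation at $t=1$ shows that the sign is $+$. If $n$ is even, evaluation at $t=-1$ shows that $i$ is even. In all cases $u=t^{2j}$ for some $j$. Replacing $\delta$ by $t^j\delta$, we get $\bar\delta=\delta$.

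Suppose that $n$ is even. Call an element $a=\bar a$ of $\Gamma$ or $\Gamma_2$ \emph{admissible} if its coefficient at $t^{n/2}$ is even. Equivalently, $a$ is the image of a self-conjugate Laurent polynomial. In particular, elements $b\bar b$ and $b+\bar b$ are admissible. Call a hermitian matrix admissible if its diagonal entries are. Equivalently, it lifts to a hermitian matrix of Laurent polynomials, so admissibility is preserved by congruence.

Let $e\in\Gamma_2$ be the idempotent of $\Gamma_2'$. It is admissible because $e=e\bar e$. The element $\delta e$ is a self-conjugate unit of $\Gamma_2'$, so the sum of its coefficients is odd. Hence exactly one of its coefficients at $1$ and at $t^{n/2}$ is odd. Replacing $\delta$ by $t^{n/2}\delta$ if necessary, we make $\delta e$ admissible.

\emph{Step 2: normalizing the local presentations.} At a good prime, replace the given presentation by (1) with $B'_d=\operatorname{diag}(\delta(\zeta_d),1,\dots,1)$. Only finitely many primes remain. At each of them stabilize by the unit $\delta/\delta_p$ and by further $1$'s. We obtain presentations $(B_p,\pi_p)$ of one size $m\ge3+\max_d r_d$, all with discriminant $\delta$.

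If $n$ is even, replace the $\Gamma_2'$-component of $B_2$ by $\operatorname{diag}(\delta e,e,\dots,e)$. This still presents the zero module and has the same determinant. By (2), every self-conjugate $a\in\Gamma_2''$ equals $\theta a+\overline{\theta a}$ and is admissible. Thus $B_2$ is now admissible. None of these changes affects the forms $\lambda_p$.

\emph{Step 3: a rational model.} Let $B'_{p,d}$ be the matrices in the normal form (1) of $(B_p,\pi_p)$. I claim that for each $d$ there is a diagonal hermitian matrix $A_d$ over $\Q(\zeta_d)$, of determinant $\delta(\zeta_d)$, which is congruent to $B'_{p,d}$ over $\Q_p\otimes\Q(\zeta_d)$ for every prime $p$.

For $d>2$ take $A_d=\operatorname{diag}(\delta(\zeta_d),1,\dots,1)$. This works because nondegenerate hermitian forms over a quadratic \'etale extension of a $p$-adic field are classified by their rank and their determinant modulo norms ([Sch], chapter 10, \S1).

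For $d\le2$ the $B'_{p,d}$ are quadratic forms over $\Q_p$ with the same rational determinant, and almost all their Hasse invariants are $1$. The rank is at least $3$. So there is a real form with this rank and determinant whose Hasse invariant is the product of the $p$-adic ones: give it $0$ or $2$ negative squares if the determinant is positive, and $1$ or $3$ otherwise. By [Se], chapter IV, proposition 7, there is a rational form with these local invariants. Diagonalize it and rescale one basis vector to obtain $A_d$. The claim follows.

A matrix giving one of these local congruences has a determinant $c$ with $c\bar c=1$. Since $\operatorname{diag}(c^{-1},1,\dots,1)$ is an isometry of $A_d$, we may assume $c=1$. Let $(B_0,\pi_0)$ be the presentation of $N_\Q$ with components $(A_d\oplus0,\pi_{0,d})$. We have found elements $g_p\in\SL_m((\Gamma_p)_\Q)$ with
\[
g_p\cdot(B_0,\pi_0)=(B_p,\pi_p)\otimes\Q .
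\]
For almost all good primes, $(B_0,\pi_0)$ is itself a hermitian presentation of $N_p$ over $\Gamma_p$. At those primes use it in place of $(B_p,\pi_p)$, and take $g_p=1$.

\emph{Step 4: gluing.} The family $(g_p)$ is a point of $\SL_m$ over the finite ad\`eles of $\Gamma_\Q$. In this group $\prod_p\SL_m(\Gamma_p)$ is open, and $\SL_m(\Gamma_\Q)$ is dense by strong approximation for $\SL_m$ over number fields [Kn]. So there is $g\in\SL_m(\Gamma_\Q)$ with $h_p=gg_p^{-1}\in\SL_m(\Gamma_p)$ for all $p$. Put
\[
B=gB_0g^*=h_pB_ph_p^* .
\]
This matrix is rational and is integral at every prime. Its entries therefore lie in $\Gamma$.

Let $x$ be a standard basis vector of $\Gamma^m$, and let $T$ be the torsion subgroup of $N$. For each $p$, the element $\pi_0g^{-1}x\in N_\Q$ is the image of $\pi_ph_p^{-1}x\in N_p$. It thus lies in $N/T$ and lifts to $N$. The lift differs from $\pi_ph_p^{-1}x$ by an element of $T_p$. As $T=\bigoplus_pT_p$ is finite, we can correct the lift so that all these differences vanish. This defines $\pi:\Gamma^m\to N$ with completions $\pi_ph_p^{-1}$.

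Exactness can be checked after completion. Hence $(B,\pi)$ is a hermitian presentation of $N$, and its linking form is $\bigoplus_p\lambda_p$.

\emph{Step 5: the knot.} The integral symmetric matrix $B(1)$ presents $N/(t-1)N=0$, so it is unimodular. After stabilizing $B$ by $1$ and by $-1$, it is also odd and indefinite. A congruence over $\Z$ then makes it diagonal with entries $\pm1$ ([Se], chapter V, theorem 4).

Finally, $B$ lifts to a hermitian matrix over $\Lambda$. This is automatic for odd $n$, and for even $n$ it holds because $B_2$ was admissible. The fact quoted at the beginning now supplies $K$.
\end{proof}

\section{Self-duality and hermitian presentations}

It remains to decide when $N_p$ has a hermitian presentation. Consider the category whose objects are the homomorphisms $P:F_1\to F_0$ of projective $\Gamma_p$-modules and whose morphisms are commutative squares. Its endomorphism rings are finite $\Z_p$-algebras, and idempotents split. Indecomposable objects therefore have local endomorphism rings, and the Krull--Schmidt theorem holds. Conjugate transposition is a duality $P\mapsto P^*$ of this category.

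\begin{definition}
An object $X$ is \emph{hermitian} if there is an isomorphism $f:X^*\to X$ with $f^*=f$. An indecomposable object is \emph{skew} if it is isomorphic to its dual but is not hermitian.

A $\Gamma_p$-module is \emph{self-dual} if it has a square presentation matrix $P$ such that $\coker P^*\cong\coker P$ and every skew summand of $P$ has even multiplicity.
\end{definition}

\begin{remark}
Over a local ring, every presentation matrix is equivalent to the direct sum of a minimal one, an identity matrix and some zero columns. Square presentation matrices of a $\Gamma_p$-module are therefore unique up to isomorphism and adding identity matrices. So the definition can be tested on any one of them, and $\coker P^*\cong\coker P$ is equivalent to $P^*\cong P$.

The next proof shows that, when $t-1$ is bijective on $\coker P$, skew summands can appear only for $n$ even and $p$ odd.
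\end{remark}

\begin{theorem}
A $\Gamma$-module $N$ occurs if and only if the following hold:
\begin{itemize}
\item[(a)] $t-1$ is bijective on $N$;
\item[(b)] $N_p$ is self-dual for every prime $p$;
\item[(c)] the class of $\mathfrak d$ in $\Pic\Gamma$ is trivial for some choice of hermitian presentations of the $N_p$.
\end{itemize}
Under {\rm(a)}, condition {\rm(b)} is equivalent to the existence of such presentations. Only the choices at the primes dividing $n$ affect $\mathfrak d$, and $\mathfrak d=\Fitt N$ if $N$ is finite.
\end{theorem}

\begin{proof}
Assume (a), and let $P:F_1\to F_0$ be a square presentation matrix of $N_p$. An isomorphism $f:P^*\to P$ with $f^*=f$ is a pair $(u,u^*)$, where $u:F_0^*\to F_1$ is invertible and $Pu=u^*P^*$. In that case $Pu$ is a hermitian presentation matrix. Together with remark 2.2, this shows that $N_p$ has a hermitian presentation if and only if $P$ becomes hermitian after adding an identity matrix.

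Let $X$ be an indecomposable summand of $P$ with an isomorphism $f:X^*\to X$. It lives on a single local factor of $\Gamma_p$, which is stable under the involution. If this factor is $\Gamma'_p$, then $X$ is an isomorphism of free modules and is hermitian. If $t-t^{-1}$ is a unit in this factor, put
\[
f_2=\frac{f-f^*}{t-t^{-1}},\qquad f_1=f-tf_2 .
\]
Both maps are self-adjoint, and $f=f_1+tf_2$. As the endomorphism ring $E$ of $X$ is local, one of them is an isomorphism, and $X$ is again hermitian.

A skew summand therefore lives on a factor in whose residue field $t=-1\ne1$. This forces $n$ to be even and $p$ to be odd. For such an $X$ the map $(f+f^*)/2$ is not an isomorphism, so $\sigma=(f-f^*)/2$ is one, and $\sigma^*=-\sigma$.

Suppose that $N_p$ is self-dual. By Krull--Schmidt, $P$ is a sum of hermitian indecomposables and of objects $Y\oplus Y^*$. The latter are hermitian too, so $P$ is hermitian.

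Conversely, let $P$ be hermitian. Certainly $P^*\cong P$. Let $X$ be a skew summand of multiplicity $k$, with $E$ and $\sigma$ as above. The ring $E$ has the anti-involution $a^\dagger=\sigma a^*\sigma^{-1}$, and $a\sigma$ is self-adjoint exactly when $a^\dagger=-a$. No unit satisfies this equation, since $X$ is skew. So $a-a^\dagger$ lies in the radical for every $a\in E$. Thus $\dagger$ induces the identity on $E/\operatorname{rad}E$, which is consequently a field, of odd characteristic.

Take a self-adjoint isomorphism $P^*\to P$. Its block $(X^*)^k\to X^k$ is invertible, because endomorphisms of $X$ that factor through the other summands lie in the radical. Write this block as $(a_{ij}\sigma)$. Then $a_{ji}^\dagger=-a_{ij}$. Modulo the radical we get an invertible skew-symmetric matrix of size $k$, so $k$ is even.

We have shown that (b) is equivalent to the existence of local hermitian presentations. The characterization now follows from theorem 1.2.

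If $p\nmid n$, then $\Gamma_p$ is a product of discrete valuation rings. Choose a basis of each component of $N_p/T_p$ over $\Z_p\otimes\Z[\zeta_d]$. Relative to these bases the normal form (1) can be reached over $\Gamma_p$, and the $B'_d$ then present $T_p$. Hence $\delta_p\Gamma_p$ is determined by $\Fitt T_p$ and by the determinants comparing these bases with the $v_{d,i}$. It does not depend on the presentation.

If $N$ is finite, then $\delta_p=\det B_p$ generates $\Fitt N_p$ for every $p$, so $\mathfrak d=\Fitt N$.
\end{proof}

For finite modules the linking form can be prescribed as well.

\begin{theorem}[theorem 2.3 bis]
Let $N$ be a finite $\Gamma$-module, and let $\lambda:N\times N\to\Q/\Z$ be a nonsingular symmetric bilinear form with $\lambda(tx,ty)=\lambda(x,y)$. Then $(N,\lambda)$ is isomorphic to $H_1(\Sigma_n(K))$ with its linking form, for some knot $K$, if and only if $t-1$ is bijective on $N$ and $\Fitt N$ is a principal ideal of $\Gamma$.
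\end{theorem}

\begin{proof}
The conditions are necessary by theorem 1.2. Assume that they hold. A generator of $\Fitt N$ satisfies $(\diamond)$ for any local hermitian presentations. It therefore suffices to find, for each $p$, a hermitian presentation of $N_p$ whose linking form is the restriction of $\lambda$.

First, $N_p$ has a square presentation matrix. Indeed, over a local factor of $\Gamma_p$ the Fitting ideal, being principal, is generated by one of the maximal minors of a given presentation matrix. This minor divides a power of $p$, so it is a nonzerodivisor. By Cramer's rule all other columns are combinations of the columns of this minor. (The observation goes back to Lipman [Lip].)

Write $\Gamma_p''$ as a product of rings $S$, each of which is either local and stable under the involution, or a product of two conjugate local rings. The corresponding summands $M$ of $N_p$ are mutually orthogonal. I treat them separately, and afterwards bring the matrices to a common size by adding identity blocks. On $\Gamma_p'$ take the identity matrix.

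Define $h:M\times M\to S_\Q/S$ by
\[
h(x,y)=\sum_{k=0}^{n-1}\lambda(x,t^ky)\,t^k .
\]
This is a nonsingular hermitian form, linear in $x$, and $\varepsilon\circ h=\lambda$. Take a square presentation $S^m\xrightarrow{P}S^m\xrightarrow{\pi}M\to0$. Choose a matrix $H$ over $S_\Q$ with $h(\pi x,\pi y)\equiv y^*Hx$ modulo $S$.

The matrix $H^*-H$ has entries in $S$. By (2),
\[
\theta H+\bar\theta H^*=H+\bar\theta(H^*-H)
\]
is hermitian and also represents $h$. So we may assume $H=H^*$.

The matrices $C=HP$ and $C^*=P^*H$ have entries in $S$. Since $h$ is nonsingular, $C^*$ induces an injection $\coker P\to\coker P^*$. The two cokernels have the same order, because $P^*$ is adjoint to $P$ for the unimodular $\Z_p$-bilinear form $\varepsilon(y^*x)$. The injection is therefore an isomorphism, and
\begin{equation}
C^*S^m+P^*S^m=S^m .
\end{equation}

From $\coker P\cong\coker P^*$ we see that $P$ has the same rank modulo a maximal ideal $\m$ of $S$ as modulo $\bar\m$. We could thus have chosen $P$ minimal on all local factors of $S$ at once, that is, with entries in the Jacobson radical. Make this choice. Then (3) and Nakayama's lemma show that $C$ is invertible over $S$. Hence
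\[
B=H^{-1}=PC^{-1}
\]
is a hermitian matrix over $S$ with the same image as $P$. The linking form of $(B,\pi)$ is $\varepsilon(y^*Hx)=\lambda(\pi x,\pi y)$, as required.
\end{proof}

\section{Odd degrees and prime powers}

This section spells out what the two theorems say in the cases met most often. For a finite $\Gamma$-module $N$ let $N^\vee=\operatorname{Hom}(N,\Q/\Z)$, with $(t\varphi)(x)=\varphi(t^{-1}x)$. Let $\overline N$ be $N$ with $t$ acting as $t^{-1}$. If $P$ is a square presentation matrix of $N_p$, the form $\varepsilon(y^*x)$ identifies $\coker P^*$ with $N_p^\vee$.

\begin{corollary}
Let $n$ be odd. A finite $\Gamma$-module $N$ occurs if and only if $t-1$ is bijective on $N$, $N\cong N^\vee$, and $\Fitt N$ is principal.
\end{corollary}

\begin{proof}
A principal Fitting ideal gives local square presentations, as in the last proof. For odd $n$ they have no skew summands. Now apply theorem 2.3.
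\end{proof}

If $N$ is finite of order prime to $n$, it splits as $\bigoplus_{d\mid n}N^{(d)}$, where $N^{(d)}$ is a module over $\Z[\zeta_d]$.

\begin{corollary}
A finite $\Gamma$-module $N$ of order prime to $n$ occurs if and only if $N^{(1)}=0$, $N\cong\overline N$, and there is a polynomial $\delta\in\Z[t]$ such that $\delta(\zeta_d)$ generates the Fitting ideal of $N^{(d)}$ in $\Z[\zeta_d]$ for every $d\mid n$. If $n$ is a prime power, no other modules occur.
\end{corollary}

\begin{proof}
For $d>1$ the element $\zeta_d-1$ divides $n$. So (a) says that $N^{(1)}=0$.

For $p\nmid n$ the local factors of $\Gamma_p$ are discrete valuation rings with uniformizer $p$. Hence $N^\vee\cong\overline N$, and $N\cong\overline N$ is necessary. If it holds, each $N_p$ has a diagonal hermitian presentation whose entries are powers of $p$ on each local factor.

The condition on $\delta$ says that $\delta\Gamma_p=\Fitt N_p$ for all $p$. This is clear for $p\nmid n$. For $p\mid n$ it holds because an element of $\Gamma_p$ which is a unit in the integral extension $\prod_d\Z_p\otimes\Z[\zeta_d]$ is a unit in $\Gamma_p$. Theorem 1.2 now gives the first assertion.

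If $n$ is a power of the prime $\ell$, then $t-1$ is nilpotent on $N/\ell N$. So (a) forces $N=\ell N$, and $N$ is finite of order prime to $n$.
\end{proof}

\begin{corollary}
If $N$ satisfies {\rm(a)} and {\rm(b)}, and $h$ is the exponent of $\Pic\Gamma$, then $N^{\oplus h}$ occurs. If $N$ and $N'$ are finite, and both $N'$ and $N\oplus N'$ occur, then $N$ occurs.
\end{corollary}

\begin{proof}
Discriminants are multiplicative for direct sums, which gives the first assertion.

For the second, $\Fitt(N\oplus N')=\Fitt N\cdot\Fitt N'$, and $\Fitt N'$ is generated by a nonzerodivisor. So $\Fitt N$ is principal, and the $N_p$ have square presentations. Condition (a) is inherited by $N$, and (b) follows by subtracting multiplicities in the Krull--Schmidt decompositions.
\end{proof}

\begin{remark}
The condition on the Fitting ideal can fail for local reasons and for global ones.

Take $N=\Z/3$ with $t=-1$. It occurs for $n=2$. It does not occur for $n=6$, because its Fitting ideal $(3,t+1)$ is then a maximal ideal at which $\Gamma$ is singular. On the other hand $\mathbb F_3[t]/(t+1)^3=\Gamma/(2t^3-1)$ does occur for $n=6$, and it does so with every invariant nonsingular symmetric form.

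The global obstruction is already present in the prime case studied in [Dav]. Let $n$ be a prime for which $\Z[\zeta_n+\zeta_n^{-1}]$ has a non-principal ideal $\mathfrak a$, for instance $n=229$, and choose $\mathfrak a$ prime to $n$. It stays non-principal in $\Z[\zeta_n]$ ([Wash], theorem 4.14). The module $\Z[\zeta_n]/\mathfrak a\Z[\zeta_n]$ thus satisfies (a) and (b) but does not occur.
\end{remark}

\begin{center}\bfseries References\end{center}
\small
\begin{itemize}
\item[\textrm{[A-B]}] J. W. Alexander, G. B. Briggs: \emph{On types of knotted curves}, Ann. of Math. 28 (1927), pp. 562--586

\item[\textrm{[B\"o]}] C. B\"ohning: \emph{L. Szpiro's conjecture on Gorenstein algebras in codimension 2}, arXiv preprint (2004)

\item[\textrm{[Cat]}] F. Catanese: \emph{Commutative algebra methods and equations of regular surfaces}, Springer LNM 1056 (1984), pp. 68--111

\item[\textrm{[Dav]}] J. F. Davis: \emph{The homology of cyclic branched covers of $S^3$}, Math. Ann. 301 (1995), pp. 507--518

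\item[\textrm{[Fox]}] R. H. Fox: \emph{Free differential calculus III. Subgroups}, Ann. of Math. 64 (1956), pp. 407--419

\item[\textrm{[Gor]}] C. McA. Gordon: \emph{Some aspects of classical knot theory}, Springer LNM 685 (1978), pp. 1--60

\item[\textrm{[Gra]}] M. Grassi: \emph{Koszul modules and Gorenstein algebras}, J. Algebra 180 (1996), pp. 918--953

\item[\textrm{[Kn]}] M. Kneser: \emph{Strong approximation}, Proc. Sympos. Pure Math. 9 (1966), pp. 187--196

\item[\textrm{[Lev1]}] J. Levine: \emph{A characterization of knot polynomials}, Topology 4 (1965), pp. 135--141

\item[\textrm{[Lev2]}] J. Levine: \emph{Knot modules I}, Trans. Amer. Math. Soc. 229 (1977), pp. 1--50

\item[\textrm{[Lip]}] J. Lipman: \emph{On the Jacobian ideal of the module of differentials}, Proc. Amer. Math. Soc. 21 (1969), pp. 422--426

\item[\textrm{[Pl]}] A. Plans: \emph{Aportaci\'on al estudio de los grupos de homolog\'ia de los recubrimientos c\'iclicos ramificados correspondientes a un nudo}, Rev. Acad. Ci. Madrid 47 (1953), pp. 161--193

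\item[\textrm{[Q-S-S]}] H.-G. Quebbemann, W. Scharlau, M. Schulte: \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra 59 (1979), pp. 264--289

\item[\textrm{[Rol]}] D. Rolfsen: \emph{A surgical view of Alexander's polynomial}, Springer LNM 438 (1975), pp. 415--423

\item[\textrm{[Sch]}] W. Scharlau: \emph{Quadratic and Hermitian Forms}, Springer Grundlehren 270 (1985)

\item[\textrm{[Se]}] J.-P. Serre: \emph{A Course in Arithmetic}, Springer G.T.M. 7 (1973)

\item[\textrm{[Wall]}] C. T. C. Wall: \emph{On the classification of Hermitian forms V. Global rings}, Invent. Math. 23 (1974), pp. 261--288

\item[\textrm{[Wash]}] L. C. Washington: \emph{Introduction to Cyclotomic Fields}, second edition, Springer G.T.M. 83 (1997)
\end{itemize}

\end{document}
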